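\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=5ex}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bGhat}{\widehat{\mathbb{G}}}
\newcommand{\Lhat}{\widehat{\Lambda}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
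\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\albar}{\overline{\alpha}}
\newcommand{\ebar}{\overline{e}}
\newcommand{\bt}{\beta^{(2)}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\begin{center}
{\boldmath\LARGE\bf $L^2$-Betti numbers of discrete quantum groups \vspace{0.5ex}\\ without the Kac assumption}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We define $L^2$-Betti numbers for the dual of an arbitrary compact quantum group $\bG$, using the Haar state and the square of the antipode to measure the homology of $\Pol(\bG)$ with coefficients in $L^2(\bG)$. We prove that they coincide with the $L^2$-Betti numbers of $\Rep(\bG)$. This removes the Kac assumption from a theorem of Kyed, Raum, Vaes and Valvekens. The vanishing of these numbers only depends on the $*$-algebra $\Pol(\bG)$ with its counit and Haar state. Their values need the comultiplication: a single $*$-algebra, with fixed counit and Haar state, carries comultiplications realizing every $t \in (0,+\infty]$ as the first $L^2$-Betti number. We also find an amenable discrete quantum group whose first $L^2$-Betti number is $1/(2\sqrt5)$.
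\end{abstract}

\section{Introduction}

A compact quantum group $\bG$ gives rise to two objects that generalize a discrete group: the Hopf $*$-algebra $\Pol(\bG)$, viewed as the group algebra of the discrete dual $\bGhat$, and the rigid $C^*$-tensor category $\Rep(\bG)$. Each has a theory of $L^2$-Betti numbers. When $\bG$ is of Kac type, meaning that the Haar state $h$ is a trace, Kyed \cite{Ky08a} defined
\begin{equation}\label{eq.kyed}
\bt_n(\bGhat) = \dim_{L^\infty(\bG)} \Tor_n^{\Pol(\bG)}(L^2(\bG),\C) \; .
\end{equation}
For the free orthogonal and unitary quantum groups of Kac type, these numbers were determined in \cite{CHT09,Ve12,BKR18}. Popa, Shlyakhtenko and Vaes \cite{PSV18} defined $\bt_n(\cC)$ for every rigid $C^*$-tensor category $\cC$.

In \cite[Theorem 4.2]{KRVV17}, Kyed, Raum, Vaes and Valvekens proved that $\bt_n(\bGhat) = \bt_n(\Rep(\bG))$ for all $\bG$ of Kac type. Their proof compares the Murray--von Neumann dimension over $L^\infty(\bG)$ with the one over the Drinfeld double. For general $\bG$, the algebra $L^\infty(\bG)$ may be of type III and \eqref{eq.kyed} has no meaning. They proposed the numbers $\bt_n(\Rep(\bG))$ as a substitute, without relating them to the homology in \eqref{eq.kyed}.

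Our first result is that the theorem holds for all compact quantum groups. We keep the homology in \eqref{eq.kyed}, letting $\Pol(\bG)$ act on $L^2(\bG)$ by plain right multiplication, which is not a $*$-representation outside the Kac case. We exhaust the bar complex in the manner of \cite{CG86} and measure the resulting Hilbert modules by the Haar state, twisted by the square of the antipode. In the Kac case, this gives back \eqref{eq.kyed}. In Theorem \ref{thm.main}, we prove that one always obtains $\bt_n(\Rep(\bG))$. We also characterize the vanishing of this number by a density property of the bar complex that makes no reference to the comultiplication.

The proof does not compare dimension functions. We embed the finite corners of the von Neumann tube algebra into matrices over $L^\infty(\bG)$, and show that all projections associated with the bar complex belong to these tracial subalgebras. On the algebraic level, the embedding is a concrete form of the identification of the tube algebra with a corner of the Drinfeld double, due to Neshveyev and Yamashita \cite{NY18}. The use of resolutions by Yetter--Drinfeld modules goes back to Bichon \cite{Bi13}.

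One would like a stronger statement, namely a dimension function for modules over $(L^\infty(\bG),h)$ that makes \eqref{eq.kyed} literally true. Our second result is that no such function exists. In Theorem \ref{thm.all-values}, we construct compact quantum groups $\bG_t$, $t \in (0,+\infty]$, that have the same $*$-algebra, counit and Haar state, and therefore the same homology modules, while $\bt_1(\bGhat_t) = t$. So, vanishing is all that these data can detect in general. The source of this flexibility is that $\Pol(\bG)$ can contain an isometry whose range is the averaging projection of a nontrivial finite subgroup of $\bGhat$.

Finally, Kyed proved in \cite{Ky08b} that $\bt_n(\bGhat) = 0$ for all $n \geq 1$ when $\bG$ is coamenable and of Kac type. Theorem \ref{thm.coamenable} shows that here, the Kac assumption cannot be removed.

\section{Preliminaries}

\subsection{Compact quantum groups}

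We follow the conventions of \cite{NT13}. Let $\bG$ be a compact quantum group. We write $\cP = \Pol(\bG)$, with counit $\eps$, antipode $S$ and Haar state $h$. The trivial representation is denoted by $\one$.

A unitary representation $\al = (u_{ab})$ on a finite-dimensional Hilbert space $H_\al$ comes with a positive invertible operator $\rho_\al$. These operators are preserved by intertwiners and by tensor products. The quantum dimension is $d(\al) = \Tr(\rho_\al)$ and the categorical trace is $\Tr_\al = \Tr(\rho_\al \, \cdot \,)$. We only use orthonormal bases $(e_a)$ of eigenvectors of $\rho_\al$, with eigenvalues $\rho_a$. The conjugate $\albar$ and the standard solutions of the conjugate equations are given by
\begin{equation}\label{eq.conj}
\overline{u}_{ab} = \rho_a^{1/2}\rho_b^{-1/2} u_{ab}^* \; , \qquad s_\al = \sum_a \rho_a^{1/2} e_a \ot \ebar_a \; , \qquad t_\al = \sum_a \rho_a^{-1/2} \ebar_a \ot e_a \; .
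\end{equation}
The coefficients $u^\al_{ab}$, $\al \in \Irr(\bG)$, form an orthogonal basis of $\cP$ for the scalar product $\langle x,y \rangle = h(y^*x)$, and
\begin{equation}\label{eq.norm}
\|u^\al_{ab}\|_2^2 = \rho_a^{-1} d(\al)^{-1} \; , \qquad S^2(u^\al_{ab}) = \rho_a \rho_b^{-1} u^\al_{ab} \; .
\end{equation}
The formula $\theta(u_{ab}) = (\rho_a\rho_b)^{1/2} u_{ab}$ defines an algebra automorphism of $\cP$. Its square $\sigma = \theta^2$ satisfies $h(xy) = h(y\sigma(x))$. The character $f = \eps \circ \theta$ is the Woronowicz character $f(u_{ab}) = \delta_{ab}\rho_a$.

Right multiplication by $x \in \cP$ extends to a bounded operator $\xi \mapsto \xi x$ on $L^2(\bG)$. It is related to the standard right action $\xi \triangleleft x = Jx^*J\xi$ of $L^\infty(\bG)$ by
\begin{equation}\label{eq.two-actions}
\xi \triangleleft x = \xi \, \theta(x) \quad\text{for all}\;\; x \in \cP \; .
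\end{equation}

\subsection{\boldmath The tube algebra and its $L^2$-homology}

Let $\cC$ be a rigid $C^*$-tensor category and write $(Y,X)$ for the space of morphisms $X \to Y$. For objects $V,W$, put
$$\cA(V,W) = \bigoplus_{\al \in \Irr(\cC)} (V\al,\al W) \; .$$
When $\al$ is reducible, $x \in (V\al,\al W)$ stands for $\sum_w (1 \ot w^*)x(w \ot 1)$, where the $w$ are isometries decomposing $\al$ into irreducibles. The product and the involution are
$$x \cdot y = (x \ot 1)(1 \ot y) \; , \qquad x^\# = (t_\al^* \ot 1 \ot 1)(1 \ot x^* \ot 1)(1 \ot 1 \ot s_\al) \; .$$
On $\cA(V,V)$, we have the faithful trace $\tau(x) = \Tr_V(x_\one)$, where $x_\one$ is the component of $x$ at $\al = \one$. We denote by $N_V$ the corresponding finite von Neumann algebra.

The tube algebra is $\cA = \bigoplus_{i,j \in \Irr(\cC)} \cA(i,j)$, with local units $p_i$ and von Neumann completion $\cA''$. All $\cA$-modules are assumed to be nondegenerate. The left module $\cA p_V := \bigoplus_i \cA(i,V)$ is projective. The trivial module $\C$ is supported on $p_\one$, and the identity morphism $1_\al \in \cA(\one,\one)$ acts on it by $d(\al)$. Following \cite{PSV18} and \cite[Section 2.3]{KRVV17},
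$$\bt_n(\cC) = \dim_{\cA''} \Tor_n^\cA(L^2(\cA)^0,\C) \; ,$$
where $L^2(\cA)^0$ is the span of the spaces $L^2(\cA)p_i$. L\"uck's dimension function is additive on exact sequences and continuous under increasing unions, see \cite[Theorem 6.7]{Lu02} and \cite[Remark 3.7]{KRVV17}.

We call a complex $P_\bullet$ of left $\cA$-modules \emph{standard} if each $P_n$ is given as a direct sum of modules $\cA p_V$. A \emph{coefficient system} $\cK$ consists of Hilbert spaces $\cK_V$, additive in $V$, with right actions $\cK_V \times \cA(V,W) \to \cK_W$ that extend to normal right actions of the algebras $N_V$. Replacing each summand $\cA p_V$ by $\cK_V$, we get a complex $\cK(P_\bullet)$. For $\cK_V = L^2(\cA)p_V$, this complex is $L^2(\cA)^0 \ot_\cA P_\bullet$.

Fix $n$ and a finite subsum $\cA p_V$ of $P_n$. On this subsum, the differential is right multiplication by some $x \in \cA(V,V')$. Let $z_V \in N_V$ be the kernel projection of $x \cdot x^\#$. On a finite subsum $\cA p_W$ of $P_{n+1}$, the differential is right multiplication by some $x_W \in \cA(W,V'')$, where we may take $V'' \supset V$. Let $b_W \in N_{V''}$ be the support of $x_W^\# \cdot x_W$. Viewing $N_V$ as a corner of $N_{V''}$, define
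$$y_V = \bigvee_W \, (z_V \wedge b_W) \in N_V \; .$$

\begin{lemma}\label{lem.projections}
Let $P_\bullet$ be a standard complex and $\cK$ a coefficient system.
\begin{enumerate}
\item The space of cycles in $\cK_V$ is $\cK_V z_V$. The closure of the space of boundaries lying in $\cK_V$ is $\cK_V y_V$.
\item If $V \subset V_1$ are finite subsums, then $z_V \wedge y_{V_1} = y_V$.
\item We have $\dim_{\cA''} H_n(L^2(\cA)^0 \ot_\cA P_\bullet) = \sup_V \tau(z_V - y_V)$, and $\tau(z_V - y_V)$ increases with $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
In a finite von Neumann algebra, $b_k \nearrow b$ implies that $z \wedge b_k \nearrow z \wedge b$, because $\tau(z \wedge b) - \tau(z \wedge b_k) \leq \tau(b - b_k)$. Since $z_V \leq z_{V_1}$ and since $b_W$ increases with $W$, this proves (ii).

The description of the cycles is clear. Let $b_{W,k}$ be the spectral projection of $x_W^\# \cdot x_W$ for $[1/k,+\infty)$. Then $\cK_{V''} b_{W,k} \subset \cK_W x_W \subset \cK_{V''} b_W$. So the space $B_V$ of boundaries lying in $\cK_V$ satisfies
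$$\cK_V (z_V \wedge b_{W,k}) \subset B_V \subset \cK_V y_V \quad\text{for all}\;\; W,k \; .$$
The projections on the left form a directed family with supremum $y_V$. This proves (i). For $\cK_V = L^2(\cA)p_V$, it also gives $\dim_{\cA''} B_V = \tau(y_V)$. The homology is the increasing union of the modules $\cK_V z_V / B_V$, and (iii) follows.
\end{proof}

\section{\boldmath $L^2$-Betti numbers for arbitrary discrete quantum groups}

\subsection{Definition and main theorem}

Let $\bG$ be any compact quantum group. View $L^2(\bG)$ as a right $\cP$-module by right multiplication. Then $\Tor^\cP_\bullet(L^2(\bG),\C)$ is the homology of the bar complex $C_n = L^2(\bG) \ot \cP^{\ot n}$, with differential
\begin{align*}
\partial(\xi \ot x_1 \ot \cdots \ot x_n) = \; & \xi x_1 \ot x_2 \ot \cdots \ot x_n + \sum_{k=1}^{n-1} (-1)^k \, \xi \ot \cdots \ot x_k x_{k+1} \ot \cdots \ot x_n \\
& + (-1)^n \eps(x_n) \, \xi \ot x_1 \ot \cdots \ot x_{n-1} \; .
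\end{align*}
For a finite set $F \subset \Irr(\bG)$, let $\cP_F$ be the span of the coefficients of the representations in $F$. Then $C_n^F = L^2(\bG) \ot \cP_F^{\ot n}$ is a closed subspace of $L^2(\bG)^{\ot (n+1)}$. We denote by $\cH_n^F \subset C_n^F$ the space of cycles that are orthogonal to all boundaries lying in $C_n^F$, and by $Q_n^F$ the orthogonal projection onto $\cH_n^F$.

\begin{definition}\label{def.betti}
The $L^2$-Betti numbers of $\bGhat$ are
$$\bt_n(\bGhat) = \sup_F \; \sum_w \; \bigl\langle Q_n^F \bigl(1 \ot (S^2)^{\ot n} w \bigr) , 1 \ot w \bigr\rangle \; ,$$
where $w$ runs through an orthonormal basis of $\cP_F^{\ot n}$.
\end{definition}

If $\bG$ is of Kac type, then $S^2 = \id$ and the sum equals $\dim_{L^\infty(\bG)} \cH_n^F$. The proof of Lemma \ref{lem.projections}, applied to matrices over the finite von Neumann algebra $L^\infty(\bG)$, then shows that Definition \ref{def.betti} agrees with \eqref{eq.kyed}. So the following result contains \cite[Theorem 4.2]{KRVV17}.

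\begin{theorem}\label{thm.main}
Let $\bG$ be an arbitrary compact quantum group and $n \geq 0$.
\begin{enumerate}
\item We have $\bt_n(\bGhat) = \bt_n(\Rep(\bG))$.
\item This number is zero if and only if for every cycle $\xi \in C_n$, there is a finite-dimensional subspace $E \subset \cP^{\ot n}$ such that $\xi$ is a norm limit of boundaries lying in $L^2(\bG) \ot E$. In particular, its vanishing only depends on the triple $(\Pol(\bG),\eps,h)$.
\end{enumerate}
\end{theorem}

Combining (i) with \cite[Theorems 3.9 and 5.1]{KRVV17} and \cite[Theorem 9.9]{PSV18}, we get the following, with no Kac assumption.

\begin{corollary}
The numbers $\bt_n(\bGhat)$ are invariant under monoidal equivalence. If $\Pol(\bH) \subset \Pol(\bG)$ is a Hopf $*$-subalgebra of finite index $\kappa$ in the sense of \cite{KRVV17}, then $\bt_n(\widehat{\bH}) = \kappa \, \bt_n(\bGhat)$. For all admissible matrices $F$ of size at least $2$, the $L^2$-Betti numbers of the dual of $A_o(F)$ vanish, and those of the dual of $A_u(F)$ are $\delta_{n,1}$.
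\end{corollary}

\subsection{\boldmath The tube algebra as matrices over $\Pol(\bG)$}

Let $\cA$ be the tube algebra of $\Rep(\bG)$. Given $x \in (V\al,\al W)$, define $x_{ab} \in B(H_W,H_V)$ by $x(e_b \ot \eta) = \sum_a x_{ab}\eta \ot e_a$, and put
\begin{equation}\label{eq.pi}
\pi(x) = \sum_{a,b} x_{ab} \ot u^\al_{ba} \in B(H_W,H_V) \ot \cP \; .
\end{equation}
This is a partial trace over $H_\al$. It is therefore compatible with decomposing $\al$ into irreducibles, and defines a linear map on $\cA(V,W)$. We view $H_V^* \ot \cP$ as a free left $\cP$-module of row vectors, on which such matrices act from the right.

\begin{lemma}\label{lem.pi}
\begin{enumerate}
\item The maps $\pi$ preserve products and adjoints, and $(\Tr(\rho_V \, \cdot \,) \ot h) \circ \pi = \tau$ on $\cA(V,V)$. They extend to normal embeddings $N_V \to B(H_V) \ot L^\infty(\bG)$ with the same property.
\item For a left $\cA$-module $X$, define the vector space $R(X) = \bigoplus_{i \in \Irr(\bG)} H_i^* \ot p_i X$. The functor $R$ is exact and faithful. The map $\omega \ot x \mapsto (\omega \ot 1)\pi(x)$ identifies $R(\cA p_V)$ with $H_V^* \ot \cP$, and turns right multiplication by $y \in \cA(V,W)$ into right multiplication by $\pi(y)$.
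\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $(x \cdot y)_{(a,c),(b,d)} = x_{ab} y_{cd}$, so that $\pi$ is multiplicative. By \eqref{eq.conj}, we have $(x^\#)_{ab} = \rho_a^{1/2}\rho_b^{-1/2} x_{ab}^*$ and $\overline{u}_{ba} = \rho_b^{1/2}\rho_a^{-1/2} u_{ba}^*$. Hence, $\pi(x^\#) = \pi(x)^*$. Since $(\id \ot h)\pi(x) = x_\one$, the formula for $\tau$ follows. The normal functional $\Tr(\rho_V \, \cdot \,) \ot h$ is faithful. So its GNS representation identifies the von Neumann algebra generated by $\pi(\cA(V,V))$ with $N_V$.

(ii) Exactness and faithfulness are immediate. Fix $\al \in \Irr(\bG)$. The map
$$\bigoplus_i H_i^* \ot (i\al,\al V) \to B(H_\al \ot H_V, H_\al) : \omega \ot x \mapsto (\omega \ot 1)x$$
is bijective. Indeed, Frobenius reciprocity turns it into the isotypic decomposition $\bigoplus_i H_i^* \ot (i,Y) \cong H_Y^*$ for $Y = \al V \albar$. Formula \eqref{eq.pi} identifies $B(H_\al \ot H_V,H_\al)$ with $H_V^* \ot \cP_{\{\al\}}$. Summing over $\al$, we get $R(\cA p_V) \cong H_V^* \ot \cP$. The last statement follows from (i).
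\end{proof}

The trivial $\cA$-module turns out to correspond to the Woronowicz character $f$, and not to the counit. Denote by $\C_f$ the one-dimensional $\cP$-module given by $f$.

For $\be = (\al_1,\ldots,\al_n) \in \Irr(\bG)^n$, put $V_\be = \al_1 \cdots \al_n \albar_n \cdots \albar_1$ and $d(\be) = \prod_k d(\al_k)$. We label the basis of $H_{V_\be}$ by pairs $(a,b)$ of multi-indices, and write $\rho_a = \prod_k \rho_{a_k}$. Then $\rho_{V_\be}$ has eigenvalue $\rho_a\rho_b^{-1}$ on the basis vector $(a,b)$. We identify the dual basis vector with
\begin{equation}\label{eq.basis}
E^\be_{ab} = \rho_b^{-1/2} \, u^{\al_1}_{a_1b_1} \ot \cdots \ot u^{\al_n}_{a_nb_n} \in \cP^{\ot n} \; .
\end{equation}
In this way, $R$ sends $P_n := \bigoplus_{\be \in \Irr(\bG)^n} \cA p_{V_\be}$ to the free module $\cP \ot \cP^{\ot n}$.

\begin{lemma}\label{lem.bar}
There are differentials turning $P_\bullet$ into a resolution of the trivial $\cA$-module, such that $R(P_\bullet)$ is the bar resolution $\cP \ot \cP^{\ot \bullet}$ of $\C_f$.
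\end{lemma}

\begin{proof}
We check that the matrix of each face map, in the basis \eqref{eq.basis}, lies in the range of $\pi$.

For the first face, write $\al = \al_1$ and $\be' = (\al_2,\ldots,\al_n)$. Then $E^\be_{ab}$ is mapped to $\rho_{b_1}^{-1/2} u^\al_{a_1b_1} \, E^{\be'}_{a'b'}$. By \eqref{eq.conj} and \eqref{eq.pi}, the matrix of this map is $\pi(x)$ for
$$x = 1_\al \ot 1_{V_{\be'}} \ot t_\al \in (V_\be \, \al, \al \, V_{\be'}) \; .$$

For a middle face, decompose $\al_k\al_{k+1}$ by isometric intertwiners $w : \gamma \to \al_k\al_{k+1}$. Let $\be_w$ be the tuple in which $\al_k,\al_{k+1}$ are replaced by $\gamma$, and put $\widehat{w} = 1 \ot w \ot 1$. Since $w$ intertwines the operators $\rho$, the image of $E^\be_{ab}$ is
$$\sum_{w,c,c'} \widehat{w}_{ac} \, \overline{\widehat{w}_{bc'}} \; E^{\be_w}_{cc'} \; .$$
For the same reason, the complex conjugate of $\widehat{w}$ intertwines the conjugate representations. So each block of this matrix is an intertwiner in $(V_\be,V_{\be_w}) \subset \cA(V_\be,V_{\be_w})$.

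The last face deletes $\al_n$ and multiplies by $\rho_{b_n}^{-1/2} f(u_{a_nb_n}) = \delta_{a_nb_n}\rho_{a_n}^{1/2}$. Its matrix is the intertwiner $1 \ot s_{\al_n} \ot 1$.

We have thus lifted the differentials to $P_\bullet$. By Lemma \ref{lem.pi}(ii), $P_\bullet$ is a complex that is exact in positive degrees, and $X = H_0(P_\bullet)$ satisfies $\dim R(X) = 1$. Since $X$ is generated by the image of $p_\one$, it is spanned by this image. Finally, $\pi(1_\al - d(\al)p_\one) = \sum_a u^\al_{aa} - d(\al)$ lies in the kernel of $f$. So $1_\al$ acts on $X$ by $d(\al)$, and $X$ is the trivial module.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Put $\cK_V = L^2(\bG) \ot H_V^*$, and let $x \in \cA(V,W)$ act on these row vectors by the matrix $\pi(x)$, using the action $\triangleleft$. By Lemma \ref{lem.pi}(i), this is a coefficient system. By Lemma \ref{lem.bar}, $\cK(P_\bullet)$ is the bar complex for the right module $(L^2(\bG),\triangleleft)$ and the character $f$. By \eqref{eq.two-actions} and the equality $f = \eps \circ \theta$, the maps $1 \ot \theta^{\ot n}$ define an isomorphism of complexes
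$$\cK(P_\bullet) \cong C_\bullet \; .$$

We have $\theta^{\ot n}(E^\be_{ab}) = \rho_a^{1/2} \, u^{\al_1}_{a_1b_1} \ot \cdots \ot u^{\al_n}_{a_nb_n}$. By \eqref{eq.norm}, these vectors are orthogonal, with norm $d(\be)^{-1/2}$, and they are eigenvectors of $(S^2)^{\ot n}$ with eigenvalue $\rho_a\rho_b^{-1}$. Their norm only depends on $\be$. So after rescaling each summand of $P_\bullet$ by a constant, we get unitary identifications
$$C_n^F = \cK_V \quad\text{with}\quad V = \bigoplus_{\be \in F^n} V_\be \; ,$$
under which $(S^2)^{\ot n}$ becomes $\rho_V$. We write $z_F,y_F$ for $z_V,y_V$.

By Lemma \ref{lem.projections}(i), $Q_n^F$ is the right action of $\pi(z_F - y_F)$. Since $\langle 1 \triangleleft m, 1 \rangle = h(m)$ for all $m \in L^\infty(\bG)$, the sum in Definition \ref{def.betti} equals
$$(\Tr(\rho_V \, \cdot \,) \ot h)\bigl(\pi(z_F - y_F)\bigr) = \tau(z_F - y_F) \; .$$
These subsums are cofinal in $P_n$, and $P_\bullet$ is a projective resolution of the trivial module. So (i) follows from Lemma \ref{lem.projections}(iii).

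Since $\tau$ is faithful, $\bt_n(\bGhat) = 0$ if and only if $y_F = z_F$ for all $F$. In that case, every cycle in $C_n^F$ is a limit of boundaries lying in $C_n^F$. Conversely, assume the condition in (ii) and take a cycle $\xi \in C_n^F$. Choose $F_1 \supset F$ with $E \subset \cP_{F_1}^{\ot n}$. Then $\xi$ is fixed by $z_F$ and by $y_{F_1}$. By Lemma \ref{lem.projections}(ii), it is fixed by $y_F$. Hence, $y_F = z_F$.
\end{proof}

\section{Compact quantum groups from module categories}

Let $\Lambda$ be a finite abelian group. Denote by $\Hilb_{\Lambda,\Lambda}$ the $C^*$-tensor category of finite-dimensional $\Lambda \times \Lambda$-graded Hilbert spaces, with $(H \ot K)_{xz} = \bigoplus_y H_{xy} \ot K_{yz}$. Let $\cD$ be a unitary fusion category, together with a unitary module category whose irreducible objects are labeled by $\Lambda$. By \cite{DY13}, this amounts to a unitary tensor functor $\Phi : \cD \to \Hilb_{\Lambda,\Lambda}$.

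The permutation group $\Sym(\Lambda)$, viewed as a tensor category, also maps to $\Hilb_{\Lambda,\Lambda}$. The two functors extend to a unitary tensor functor on the free product,
$$\Phi : \cC := \cD * \Sym(\Lambda) \to \Hilb_{\Lambda,\Lambda} \; .$$
This is the universal property of free products, see \cite[Theorem 2.19]{GJR18} and \cite{Va20}. It holds whether or not the unit of the target is irreducible: the morphisms of $\cC$ are spanned by planar diagrams labeled by morphisms of the two factors, subject only to the relations in these factors, and $\Phi$ evaluates the diagrams.

The \emph{graph} of $X \in \cC$ has vertex set $\Lambda$ and $\dim \Phi(X)_{xy}$ edges from $x$ to $y$. We write $a_-$ and $a_+$ for the source and the target of an edge $a$. We view $\Lambda \subset \Sym(\Lambda)$ by translations, and denote by $Q = \bigoplus_{g \in \Lambda} g$ the corresponding Q-system in $\cC$.

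\begin{proposition}\label{prop.construction}
There is a compact matrix quantum group $\bG$ with unitary representations $u^X$, depending additively on $X \in \cC$, such that the following holds.
\begin{enumerate}
\item $\Rep(\bG)$ is Morita equivalent with $\cC$. We have $\overline{u^X} \cong u^{\overline{X}}$, $u^X \ot u^Y \cong u^{XQY}$ and $u^{gX} \cong u^X \cong u^{Xg}$ for $g \in \Lambda$. Every irreducible representation is contained in some $u^X$.
\item $\Pol(\bG)$ contains a group of group-like unitaries isomorphic with $\Lhat$. We denote by $q_g$, $g \in \Lambda$, the minimal projections of $\C[\Lhat]$.
\item The space of $u = u^X$ has an orthonormal basis of eigenvectors of $\rho$, labeled by the edges of the graph of $X$, such that $u_{ab} = q_{a_- - b_-} \; u_{ab} \; q_{a_+ - b_+}$.
\end{enumerate}
\end{proposition}

\begin{proof}
All components of $\Phi(Q)$ are one-dimensional and its product is matrix multiplication. So $\Phi(Q) = v \ot \overline{v}$, where $v$ is the $\Lambda \times \{*\}$-graded space with one-dimensional components. The $\Phi(Q)$-bimodules are therefore the objects $v \ot H \ot \overline{v}$, where $H$ is a finite-dimensional Hilbert space, and their relative tensor product is the tensor product of the spaces $H$. In this way, $\Phi$ induces a unitary fiber functor on the category of $Q$-bimodules in $\cC$, which is Morita equivalent with $\cC$. By Woronowicz's Tannaka--Krein theorem, this category is $\Rep(\bG)$ for a compact quantum group $\bG$.

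Let $u^X$ be the free bimodule $QXQ$. Its Hilbert space is $\overline{v} \ot \Phi(X) \ot v = \bigoplus_{x,y} \Phi(X)_{xy}$. The statements in (i) are immediate. They imply that $\Rep(\bG)$ is generated by the finitely many $u^X$ with $X \in \Irr(\cD) \cup \Sym(\Lambda)$.

The representation $u^\one$ acts on $\C^\Lambda$. For homogeneous vectors $e_a$, the unit $\one \to Q$ gives the intertwiners
\begin{equation}\label{eq.intertwiners}
u^X \to u^\one \ot u^X : e_a \mapsto e_{a_-} \ot e_a \; , \qquad u^X \to u^X \ot u^\one : e_a \mapsto e_a \ot e_{a_+} \; .
\end{equation}
Taking $X = \one$, we see that the entries of $u^\one$ are idempotent contractions, and thus projections. The bimodule automorphisms $QQ \cong Q g g^{-1} Q \cong QQ$ act on $\C^\Lambda$ by translations. Hence, $u^\one_{xy} = q_{x-y}$ for projections $q_g$ with sum $1$. The space of bimodule maps $QQ \to Q$ is $(Q,\one) = \C$. So the fixed vectors of $u^\one$ are the constants, and $h(q_g) = |\Lambda|^{-1}$. The elements $\sum_g \chi(g) q_g$, $\chi \in \Lhat$, are then distinct group-like unitaries. This proves (ii).

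Since $u^\one$ is a sum of one-dimensional representations, $\rho_{u^\one} = 1$. By \eqref{eq.intertwiners}, the operator $\rho_{u^X}$ preserves the bigrading, so that we can choose a homogeneous eigenbasis. Writing out the intertwining relations for \eqref{eq.intertwiners} gives (iii).
\end{proof}

As a first application, take the free product of $\Z/2\Z$ and the Fibonacci category. This category is familiar from the free composition of the $A_3$ and $A_4$ subfactors, see \cite{BJ97,Li15}.

\begin{theorem}\label{thm.coamenable}
There is a coamenable compact matrix quantum group $\bG$ with $\bt_1(\bGhat) = \frac{1}{2\sqrt5}$ and $\bt_n(\bGhat) = 0$ for all $n \neq 1$.
\end{theorem}

\begin{proof}
Let $\cD$ be the Fibonacci category, with irreducible objects $\one,X$ and fusion rule $XX = \one \oplus X$. Let it act on itself, take $\Lambda = \{0,g\}$ and apply Proposition \ref{prop.construction}.

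A fusion category has $\bt_0$ equal to the inverse of its global index, and its other $L^2$-Betti numbers vanish. The $L^2$-Betti numbers are Morita invariant \cite[Proposition 7.4]{PSV18}. For a free product of two nontrivial fusion categories, only $\bt_1$ can be nonzero, and it equals $1$ minus the sum of the two numbers $\bt_0$, see \cite[Corollaries 9.2 and 9.5]{PSV18}. So by Theorem \ref{thm.main},
$$\bt_1(\bGhat) = 1 - \frac12 - \frac{2}{5+\sqrt5} = \frac{1}{2\sqrt5} \; ,$$
and the other $L^2$-Betti numbers are zero.

The adjacency matrix of $Xg$ is $\bigl(\begin{smallmatrix} 0 & 1 \\ 1 & 1 \end{smallmatrix}\bigr)\bigl(\begin{smallmatrix} 0 & 1 \\ 1 & 0 \end{smallmatrix}\bigr) = \bigl(\begin{smallmatrix} 1 & 0 \\ 1 & 1 \end{smallmatrix}\bigr)$. So, $u_j := u^{(Xg)^j}$ has dimension $j+2$. By Proposition \ref{prop.construction}(i), the $3$-dimensional representation $u = u^X$ is self-conjugate and generates $\Rep(\bG)$. Moreover, $u^{\ot k}$ is a direct sum of copies of $u_0,\ldots,u_k$. Denote by $\chi$ the character of $u$. The Cauchy--Schwarz inequality for the multiplicities in $u^{\ot k}$ gives
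$$9^k \leq h(\chi^{2k}) \, \sum_{j=0}^k (j+2)^2 \; .$$
So $\chi$ has norm $3$ in $L^\infty(\bG)$. Its moments being nonnegative, $3$ belongs to its spectrum. By Kesten's criterion \cite[Theorem 6.1]{Ba99}, $\bG$ is coamenable.
\end{proof}

\begin{remark}
There is a classical analogue. The $ax+b$ group is amenable and nonunimodular, and it acts simply transitively on the hyperbolic plane, which carries nonzero $L^2$ harmonic $1$-forms. Here, $\bGhat$ plays the role of the $ax+b$ group, and the Drinfeld double the role of $\mathrm{SL}_2(\mathbb{R})$.
\end{remark}

\section{\boldmath Prescribing the first $L^2$-Betti number on a fixed algebra}

In this section, we prove that the second part of Theorem \ref{thm.main} cannot be improved.

\begin{theorem}\label{thm.all-values}
\begin{enumerate}
\item There are compact quantum groups $\bG_t$, $t \in (0,+\infty]$, such that the triples $(\Pol(\bG_t),\eps,h)$ are all $*$-isomorphic, while $\bt_1(\bGhat_t) = t$.
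\item There are two compact matrix quantum groups with $*$-isomorphic triples $(\Pol(\bG),\eps,h)$ and with first $L^2$-Betti numbers $65/16$ and $5/4$.
\end{enumerate}
\end{theorem}

\subsection{Similar projections}

Let $p,p'$ be $\sigma$-invariant projections in matrix algebras over $\Pol(\bG)$. We write $p \sim_\lambda p'$ if there is a matrix $v$ over $\Pol(\bG)$ with
$$vv^* = p \; , \qquad v^*v = p' \; , \qquad \sigma(v) = \lambda v \; .$$
We call $\lambda$ the degree of $v$. Degrees multiply under composition and under tensor products, and $\sim_\lambda$ is compatible with direct sums. We say that $p$ and $p'$ are \emph{similar} if $p \sim_\lambda p'$ for some $\lambda > 0$. This is an equivalence relation. We write $m \cdot p$ for the direct sum of $m$ copies of $p$.

Put $\Lambda = (\Z/4\Z)^2$ and $\cD = \Rep(S_3)$. As a module category of rank $16$, take the direct sum of $\cD$ and $13$ copies of the category of Hilbert spaces. Let $\bH$ be the quantum group given by Proposition \ref{prop.construction}. Write $e = q_0$, and $q = q_g$ for a fixed $g \neq 0$.

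\begin{lemma}\label{lem.similar}
Let $\Gamma < \Lhat$ be a subgroup of order $1$, $4$ or $16$. In $\Pol(\bH)$, the averaging projection $|\Gamma|^{-1}\sum_{\gamma \in \Gamma}\gamma$ is similar to $e$, and all other minimal projections of $\C[\Gamma]$ are similar to $q$. In particular, $1$ is similar to $e$.
\end{lemma}

\begin{proof}
Let $X \in \cC$ and $u = u^X$. By unitarity and Proposition \ref{prop.construction}(iii), we have for all vertices $x,y$ that
\begin{equation}\label{eq.blocks}
\sum_{b \, : \, b_- = y} u_{ab}u_{ab}^* = q_{a_- - y} \; , \qquad \sum_{a \, : \, a_+ = x} u_{ab}^*u_{ab} = q_{x - b_+} \; .
\end{equation}
So if $a$ is the only edge with target $a_+$, then every $u_{ab}$ is a partial isometry of degree $\rho_a\rho_b$, with initial projection $q_{a_+ - b_+}$. The final projections for $b_- = y$ have sum $q_{a_- - y}$.

Next, sum the identity $\rho_a^{-1} h(u_{ab}u_{ab}^*) = \rho_b \, h(u_{ab}^*u_{ab})$ over all $a,b$ with $a_+ = x$ and $b_- = y$. Using \eqref{eq.blocks} and $h(q_g) = 1/16$, we find the balancing condition
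\begin{equation}\label{eq.balanced}
\sum_{a \, : \, a_+ = x} \rho_a^{-1} = \sum_{b \, : \, b_- = y} \rho_b \quad\text{for all}\;\; x,y \in \Lambda \; .
\end{equation}

First let $X \in \Sym(\Lambda)$. Then all $\rho_a$ equal $1$. Since $\Sym(\Lambda)$ is doubly transitive, we get that $q_g \sim_1 q$ for all $g \neq 0$.

Now let $X$ be the $2$-dimensional irreducible representation of $S_3$. Its graph has three vertices $A,B,P$, with edges $AP,PA,BP,PB$ and a loop $PP$. Each of the other $13$ vertices carries two loops. Let $\delta$ be the common value in \eqref{eq.balanced}. The vertices $A$ and $B$ give $\rho_{AP} = \rho_{BP} = \delta$ and $\rho_{PA} = \rho_{PB} = \delta^{-1}$. The vertex $P$ gives
$$2\delta^{-1} + \rho_{PP} = \delta = 2\delta^{-1} + \rho_{PP}^{-1} \; .$$
So, $\rho_{PP} = 1$ and $\delta = 2$. It then follows from \eqref{eq.balanced} that the other loops also have $\rho_b = 1$.

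The edge $a = PA$ is the only one with target $A$, and $\rho_a = 1/2$. Taking for $y$ a vertex with two loops, we get $q_{P-y} \sim_{1/2} 2 \cdot q_{A-y}$. Thus, $q \sim_{1/2} 2 \cdot q$. Taking $y = P$, we write $e$ as the sum of three projections. They are the final projections of partial isometries of degrees $1/4$, $1/4$ and $1/2$, with initial projections $e$, $q_{A-B}$ and $q_{A-P}$. Applying $q \sim_{1/2} 2 \cdot q$ to the last one, we obtain
$$e \sim_{1/4} e \oplus 3 \cdot q \qquad\text{and}\qquad q \sim_{1/4} 4 \cdot q \; .$$
Iterating, $e \sim_{1/16} e \oplus 15 \cdot q$.

The minimal projections of $\C[\Gamma]$ are the sums of the $q_g$ over the cosets of the annihilator $\Gamma^\perp$, which has order $m \in \{16,4,1\}$. The averaging projection is $\sim_1 e \oplus (m-1) \cdot q$. The other ones only exist for $m \in \{4,1\}$, and they are $\sim_1 m \cdot q$. The lemma follows.
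\end{proof}

\subsection{HNN extensions over finite abelian groups}

Let $\bK$ be a compact quantum group, with $\cB = \Pol(\bK)$ of countable dimension. Let $(\Gamma_j)_{j \in J}$ be a countable family of finite abelian groups of group-like unitaries in $\cB$. Define $\cP$ as the universal $*$-algebra generated by $\cB$ and unitaries $w_j$ that commute with $\Gamma_j$. Declaring the $w_j$ to be group-like, we get $\cP = \Pol(\bG)$, where $\bG$ is an iterated HNN extension in the sense of Fima \cite{Fi13}.

We denote by $(p_i)_{i \in I}$ the list of the minimal projections of all the algebras $\C[\Gamma_j]$. So, $I$ is a disjoint union over $J$, and we write $j(i)$ for the index to which $i$ belongs.

\begin{proposition}\label{prop.HNN}
\begin{enumerate}
\item Up to $*$-isomorphism, the triple $(\cP,\eps,h)$ only depends on $\bK$ and on the list of the similarity classes of the $p_i$, counted with multiplicity.
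\item If all $L^2$-Betti numbers of $\widehat{\bK}$ vanish, then $\bt_1(\bGhat) = \sum_j |\Gamma_j|^{-1}$, and $\bt_n(\bGhat) = 0$ for $n \neq 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Put $y_i = w_{j(i)}p_i$. Then $\cP$ is the universal $*$-algebra generated by $\cB$ and elements $y_i$ satisfying
\begin{equation}\label{eq.presentation}
y_i = p_i y_i p_i \; , \qquad y_i^*y_i = y_iy_i^* = p_i \; .
\end{equation}
We have $\eps(y_i) = \eps(p_i)$. Write $y_i^{-1} = y_i^*$. Consider words
$$b_0 \, y_{i_1}^{k_1} \, b_1 \cdots y_{i_m}^{k_m} \, b_m \qquad (m \geq 1, \; b_r \in \cB, \; k_r = \pm 1) \; .$$
Call such a word \emph{reduced} if $h(p_{i_r}b_rp_{i_r}) = 0$ whenever $i_r = i_{r+1}$ and $k_r = -k_{r+1}$. By \eqref{eq.presentation} and induction on the length, $\cP$ is spanned by $\cB$ and the reduced words.

We claim that $h$ vanishes on reduced words. Let $E_j$ be the $h$-preserving conditional expectation onto $\C[\Gamma_j]$. For a single letter $w = w_j$, \cite[Theorem 4.1]{Fi13} says that the Haar state extends that of $\cB$, and vanishes on $c_0w^{k_1}c_1 \cdots w^{k_m}c_m$ if $m \geq 1$ and $E_j(c_r) = 0$ whenever $k_r = -k_{r+1}$. Adding one letter at a time, it follows that $h$ vanishes on
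$$c_0 \, w_{j_1}^{k_1} \, c_1 \cdots w_{j_m}^{k_m} \, c_m \qquad (m \geq 1, \; c_r \in \cB)$$
if $E_{j_r}(c_r) = 0$ whenever $j_r = j_{r+1}$ and $k_r = -k_{r+1}$. Indeed, by induction, a word of this form in the earlier letters is annihilated by every $E_j$.

A reduced word is of this form, with $c_r = p_{i_r}b_rp_{i_{r+1}}$. To see this, note that for minimal projections $p,p'$ of the abelian algebra $\C[\Gamma_j]$, we have $E_j(pbp') = \delta_{p,p'} \, h(p)^{-1}h(pbp) \, p$. The claim is proved.

Now consider a second family, giving an algebra $\cP'$ with generators $y_i'$ and projections $p_i'$, $i \in I$, where $p_i'$ is similar to $p_i$. Take $v_i \in \cB$ with $v_iv_i^* = p_i$, $v_i^*v_i = p_i'$ and $\sigma(v_i) = \lambda_iv_i$. By \eqref{eq.presentation}, there is a $*$-isomorphism $\cP \to \cP'$ that is the identity on $\cB$ and maps $y_i$ to $v_iy_i'v_i^*$. It preserves $\eps$, because $\eps(p_i) = |\eps(v_i)|^2 = \eps(p_i')$. For $b \in \cB$, we have
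$$h(p_i' \, v_i^*bv_i \, p_i') = \lambda_i^{-1}h(p_ibp_i) \; .$$
So reduced words are mapped to reduced words, and the isomorphism preserves $h$.

(ii) Let $\mathcal{I} \subset \cP$ and $\mathcal{I}_\cB \subset \cB$ be the kernels of the Woronowicz character $f$. Denote by $e_j$ the averaging projection of $\Gamma_j$. We first show that
\begin{equation}\label{eq.tree}
0 \to \bigoplus_j \cP e_j \longrightarrow \cP/\cP\mathcal{I}_\cB \longrightarrow \C_f \to 0
\end{equation}
is exact, where $x \in \cP e_j$ is mapped to $x(w_j - 1)$.

For a left $\cP$-module $M$, the space $\Hom_\cP(\mathcal{I}/\cP\mathcal{I}_\cB,M)$ consists of the linear maps $D : \cP \to M$ that vanish on $\cB$ and satisfy $D(xy) = xD(y) + f(y)D(x)$. By the presentation of $\cP$, such a map is freely determined by vectors $D(w_j) \in M$ satisfying $\gamma D(w_j) = D(w_j)$ for all $\gamma \in \Gamma_j$. This means that $D(w_j) \in e_jM$. Thus, $\bigoplus_j \cP e_j \to \mathcal{I}/\cP\mathcal{I}_\cB$ induces a bijection on $\Hom_\cP(\,\cdot\,,M)$ for every $M$, and \eqref{eq.tree} is exact.

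Let $P_\bullet^\bK \subset P_\bullet$ be the subcomplex of the resolution in Lemma \ref{lem.bar} given by the tuples $\be \in \Irr(\bK)^n$. Then $R(P_\bullet^\bK)$ is obtained by applying $\cP \ot_\cB \,\cdot\,$ to the bar resolution of $\cB$. By \cite{Ch14}, a cosemisimple Hopf algebra is flat over its Hopf subalgebras. So by Lemma \ref{lem.pi}(ii), $P_\bullet^\bK$ is a projective resolution of an $\cA$-module $Y$ with $R(Y) = \cP/\cP\mathcal{I}_\cB$.

The differentials of $P_\bullet^\bK$ are matrices over the tube algebra of $\Rep(\bK)$, which sits in $\cA$ in a trace-preserving way. The projections $z_V,y_V$ are therefore the same for $\bK$ and for $\bG$. By Lemma \ref{lem.projections}(iii) and Theorem \ref{thm.main},
$$\dim_{\cA''}\Tor_n^\cA(L^2(\cA)^0,Y) = \bt_n(\Rep(\bK)) = 0 \quad\text{for all}\;\; n \; .$$

Group-like unitaries are one-dimensional representations. So we may view $e_j$ and $w_j$ as elements of $\cA(\one,\one)$. The sequence $0 \to \bigoplus_j \cA e_j \to Y \to \C \to 0$, defined by the same formula as \eqref{eq.tree}, is exact because $R$ maps it to \eqref{eq.tree}. The modules $\cA e_j$ are projective and $\tau(e_j) = |\Gamma_j|^{-1}$. The long exact sequence for $\Tor$ and Theorem \ref{thm.main} now give (ii).
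\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.all-values}]
We first observe that the dual of $\bK = \bK_0 \times \T$ has vanishing $L^2$-Betti numbers, for every compact quantum group $\bK_0$. Let $z \in \Pol(\T)$ be the generator. Since $z$ is central, it acts on $\Tor$ through the counit. So for every cycle $\xi \in C_n^F$, the vectors $\xi - z^k\xi \in C_n^F$ are boundaries. As $z$ has no nonzero fixed vectors in $L^2(\bK)$, their Ces\`aro means converge to $\xi$. Theorem \ref{thm.main}(ii) applies.

(i) Take $\bK = \bH^{\mathbb{N}} \times \T$. Given $t \in (0,+\infty]$, choose integers $m_j \geq 0$, $j \in \mathbb{N}$, such that
$$m_j \to \infty \qquad\text{and}\qquad \sum_j 16^{-m_j} = t \; .$$
For finite $t$, use its nonterminating expansion in base $16$. For $t = +\infty$, let every $m$ occur $16^m$ times. Let $\Gamma_j = \Lhat^{m_j}$, placed in the first $m_j$ tensor factors of $\Pol(\bK)$, and let $\bG_t$ be the associated HNN extension. By Proposition \ref{prop.HNN}(ii), we have $\bt_1(\bGhat_t) = t$.

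For a finite set $T \subset \mathbb{N}$, let $q_T$ be the tensor product of $q$ in the positions $k \in T$ and $1$ elsewhere. The minimal projections of $\C[\Gamma_j]$ are the elements $q_{g_1} \ot \cdots \ot q_{g_{m_j}} \ot 1$. By Lemma \ref{lem.similar}, such a projection is similar to $q_T$ with $T = \{k \mid g_k \neq 0\}$. Since $m_j \to \infty$, every finite set $T$ occurs a countably infinite number of times. So the list of similarity classes does not depend on $t$, and Proposition \ref{prop.HNN}(i) concludes the proof.

(ii) Take $\bK = \bH \times \T$ and consider two families of five subgroups of $\Lhat$. The first consists of $\Lhat$ and four copies of the trivial group. The second consists of five copies of a subgroup of order $4$. By Lemma \ref{lem.similar}, both lists contain $5$ projections similar to $e$ and $15$ projections similar to $q$. By Proposition \ref{prop.HNN}, the two triples are $*$-isomorphic, and the first $L^2$-Betti numbers are $4 + 1/16$ and $5/4$.
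\end{proof}

\begin{remark}
Degree one plays no special role. By the K\"unneth formula for tensor categories \cite[Section 9]{PSV18}, the direct product of $\bGhat_t$ with $n-1$ copies of the free group $\mathbb{F}_2$ has $\bt_n = t$, while its triple $(\Pol,\eps,h)$ still does not depend on $t$. Similarly, the $n$-th direct power of the quantum group in Theorem \ref{thm.coamenable} is coamenable and has $\bt_n = (2\sqrt5)^{-n}$.
\end{remark}

\end{document}
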